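# Proving Craig and Lyndon Interpolation for Horn and Geach Logics Using Bisimulation Products

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuznets used labelled sequent calculi to prove Lyndon interpolation for modal logics whose frames are defined by Horn clauses and by certain geometric conditions, including those of the transitive Geach logics. We give a short, self-contained proof of the whole result. It applies the compactness theorem once and needs no calculus, canonical model, saturated model, or ultrapower. The proof follows Marx's method of bisimulation products. Its new step is a zigzag argument showing that a product of two frames inherits the geometric conditions.

## 1. Introduction

A logic has the Craig Interpolation Property (CIP) if each of its theorems $A\to B$ splits into theorems $A\to C$ and $C\to B$, where every propositional atom of $C$ is shared by $A$ and $B$. It has the Lyndon Interpolation Property (LIP) if $C$ can be chosen so that the atoms are shared together with their polarities.

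Kuznets [8] proved the LIP for every modal logic whose frames are defined by Horn clauses, *telescopic* conditions, and *interpolable* conditions. The last kind includes the Geach conditions over transitive frames. That proof is an induction on labelled derivations. It relies on the completeness and the subterm property of the calculi, on interpolants spread over several labels, and on transformations of their normal forms. The Geach conditions require a further verification in an appendix.

For Horn clauses there is a shorter, semantic route, due to Marx [12, 13]. If $A\to B$ has no interpolant, one finds a model of $A$ and a countermodel of $B$ that are linked by a bisimulation, and turns the bisimulation itself into a countermodel of $A\to B$. The usual versions obtain the bisimulation from canonical models or ultrapowers [1, 4]. Moreover, convergence, the basic Geach condition, is a standard example of a property that this construction fails to preserve [1, Sect. 3].

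In this paper we shorten the semantic route and extend it to all the conditions of [8]. The bisimulation comes from one elementary separation lemma and one use of compactness. Each frame condition then takes a few lines. The outcome is Theorem 18, which contains Theorems 23 and 26 and Corollary 42 of [8], as well as the general criteria behind Theorems 30 and 41 there. We use no result of [8].

In Sect. 2, we reduce the LIP to closure under bisimulation products. We check this closure for Horn clauses in Sect. 3 and for geometric conditions in Sect. 4. Sect. 5 compares the proof with earlier ones, and Sect. 6 concludes.

## 2. Interpolation via Bisimulation Products

### 2.1 Formulas, Frames, and Products

**Definition 1** (Lyndon interpolant). *Formulas* are built from *literals* $P,\overline P$ and the constants $\top,\bot$ by $\wedge,\vee,\Box,\Diamond$. The negation $\overline A$ is defined by De Morgan duality, and $A\to B:=\overline A\vee B$. The *depth* of a formula is its maximal nesting of modalities. We write $\mathsf{lit}(A)$ for the set of literals of $A$, so that $\mathsf{lit}(\overline P)=\{\overline P\}$.

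A *Lyndon interpolant* of $A\to B$ in a logic $\mathsf L$ is a formula $C$ with $\mathsf{lit}(C)\subseteq\mathsf{lit}(A)\cap\mathsf{lit}(B)$ such that $A\to C$ and $C\to B$ belong to $\mathsf L$. The logic has the *LIP* if every implication in $\mathsf L$ has one. Clearly, the LIP implies the CIP.

**Definition 2** (Logic of a class). Kripke frames, models, and truth at a world are defined as usual. We denote the relation of every frame by $R$ and its $k$-fold composition by $R^k$. The logic $\mathsf L_{\mathcal C}$ of a class $\mathcal C$ of frames consists of the formulas true at all worlds of all models on frames from $\mathcal C$. The class is *elementary* if it is defined by a set of first-order sentences in $R$ and $=$.

**Definition 3** (Bisimulation product). Let $\mathcal F'$ and $\mathcal F''$ be frames. A *bisimulation* between them is a nonempty set $Z$ of pairs $x=(x',x'')$, with $x'$ in $\mathcal F'$ and $x''$ in $\mathcal F''$, such that for every $x\in Z$:

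- if $x'Ra$, then $x''Rb$ for some $b$ with $(a,b)\in Z$; (*forth*)
- if $x''Rb$, then $x'Ra$ for some $a$ with $(a,b)\in Z$. (*back*)

We make $Z$ into a frame by putting $xRy$ iff $x'Ry'$ and $x''Ry''$. This frame is a *bisimulation product* of $\mathcal F'$ and $\mathcal F''$.

Primes always denote the two coordinates. Iterating forth shows that paths can be *lifted*:

$$\text{if } x\in Z \text{ and } x'R^ka,\ \text{ then } xR^ky \text{ for some } y\in Z \text{ with } y'=a. \tag{1}$$

By back, the same holds for the second coordinate.

### 2.2 Separation

Fix formulas $A$ and $B$. Call a formula *common* if all its literals belong to $\mathsf{lit}(A)\cap\mathsf{lit}(B)$.

**Definition 4** (Comparison up to depth $n$). A *point* is a world together with the model it belongs to. For points $x$ and $y$, we write $x\le_n y$ if every common formula of depth at most $n$ that is true at $x$ is true at $y$.

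**Lemma 5** (Separation). *Let $X$ and $Y$ be classes of points such that $x\le_n y$ holds for no $x\in X$ and $y\in Y$. Then some common formula of depth at most $n$ is true throughout $X$ and false throughout $Y$.*

*Proof.* Up to equivalence, there are finitely many common formulas of depth at most $n$. This follows by induction on $n$: each is a $\wedge,\vee$-combination of constants, common literals, and formulas $\Box D$, $\Diamond D$ with $D$ common and of depth less than $n$. Choose finitely many representatives, and let $D_x$ be the conjunction of those true at $x$. Then $D_x$ is true at $x$, and it is true at $y$ only if $x\le_n y$. Take the disjunction of the finitely many distinct $D_x$ with $x\in X$, which is $\bot$ if $X$ is empty. □

The next proof uses two textbook facts. First, the truth of a modal formula at a world is expressible in first-order logic. Second, a set of two-sorted first-order sentences has a model if each of its finite subsets has one (compactness).

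**Lemma 6** (Linked models). *Let $\mathcal C$ be elementary, and suppose that $A\to B$ has no Lyndon interpolant in $\mathsf L_{\mathcal C}$. Then there are two models on frames from $\mathcal C$, a bisimulation $Z$ between these frames, and a pair $w\in Z$ such that*

1. *$A$ is true at $w'$ and $B$ is false at $w''$;*
2. *for every $x\in Z$, each common literal true at $x'$ is true at $x''$.*

*Proof.* Lemma 5 gives three facts for every $n$.

(a) *There are points $x\le_n y$ in models on frames from $\mathcal C$ with $A$ true at $x$ and $B$ false at $y$.* Otherwise, a formula separating all such $A$-points from all such $\overline B$-points would be an interpolant.

(b) *If $x\le_{n+1}y$ and $xRu$, then $u\le_n v$ for some successor $v$ of $y$.* Otherwise, some $D$ separates $\{u\}$ from the successors of $y$, and $\Diamond D$ is true at $x$ and false at $y$.

(c) *If $x\le_{n+1}y$ and $yRv$, then $u\le_n v$ for some successor $u$ of $x$.* Otherwise, some $D$ separates the successors of $x$ from $\{v\}$, and $\Box D$ is true at $x$ and false at $y$.

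Take the first-order language of two Kripke models, one on each sort. Add constants $w',w''$ and symbols $Z_0,Z_1,\dots$ for relations between the sorts. Consider the sentences stating that

- both frames satisfy the sentences defining $\mathcal C$;
- $A$ is true at $w'$, $B$ is false at $w''$, and $(w',w'')\in Z_0$;
- for each $i$, every pair in $Z_i$ satisfies condition 2;
- for each $i$, every pair in $Z_i$ satisfies forth and back, with the new pair $(a,b)$ required to lie in $Z_{i+1}$.

A finite set of these sentences mentions only $Z_0,\dots,Z_n$ for some $n$. Interpret $w',w''$ as the points from (a), in their models, and interpret $Z_i$ as $\le_{n-i}$. By (b) and (c), this satisfies the finite set. Hence the whole set has a model, and in it $Z:=\bigcup_i Z_i$ is as required. □

### 2.3 Reduction of Lyndon Interpolation to Closure under Products

**Theorem 7** (Reduction). *If an elementary class $\mathcal C$ contains every bisimulation product of any two of its frames, then $\mathsf L_{\mathcal C}$ has the LIP.*

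*Proof.* Suppose that $A\to B$ has no Lyndon interpolant, and take $Z$ and $w$ from Lemma 6. The frame $Z$ belongs to $\mathcal C$, so it suffices to refute $A\to B$ on it.

For $x\in Z$, collect the literals of $A$ that are true at $x'$ and the literals of $\overline B$ that are true at $x''$. No two of them are complementary. Indeed, a clash would require some $\ell\in\mathsf{lit}(A)$ true at $x'$ with $\overline\ell\in\mathsf{lit}(\overline B)$ true at $x''$. Such an $\ell$ would be common, contrary to condition 2. So we can choose a valuation on $Z$ that makes the collected literals true at each $x$.

We show by induction that every formula with literals in $\mathsf{lit}(A)$ that is true at $x'$ is true at $x$. Literals, constants, $\wedge$, and $\vee$ are immediate. If $\Box D$ is true at $x'$ and $xRy$, then $x'Ry'$, so $D$ is true at $y'$ and hence at $y$. If $\Diamond D$ is true at $x'$, then by (1) there is $y$ with $xRy$ such that $D$ is true at $y'$, and hence at $y$.

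Symmetrically, every formula with literals in $\mathsf{lit}(\overline B)$ that is true at $x''$ is true at $x$. Thus both $A$ and $\overline B$ are true at $w$. □

## 3. Horn Conditions

From now on, $Z$ is a bisimulation product of $\mathcal F'$ and $\mathcal F''$. The letters $\varphi,\psi$ stand for finite, possibly empty, conjunctions of atoms $uRv$ and $u=v$. Free variables of frame conditions are read universally. Since $R$ and $=$ are evaluated coordinatewise, for every tuple $\vec x$ from $Z$,

$$\varphi(\vec x)\text{ holds in }Z\quad\text{iff}\quad \varphi(\vec x\,')\text{ holds in }\mathcal F'\text{ and }\varphi(\vec x\,'')\text{ holds in }\mathcal F''. \tag{2}$$

A *Horn clause* is a condition $\varphi\to Q$, where $Q$ is an atom or $\bot$.

**Lemma 8.** *A Horn clause that holds in $\mathcal F'$ and $\mathcal F''$ holds in $Z$.*

*Proof.* If a tuple from $Z$ satisfies $\varphi$, then both its projections satisfy $\varphi$, and hence $Q$. So $Q$ is not $\bot$, and the tuple satisfies $Q$ by (2). □

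Together with Theorem 7, this proves the Horn case, with or without equality.

**Theorem 9.** *The logic of any class of frames defined by Horn clauses has the LIP.*

## 4. Geometric Conditions

We turn to conditions of the form

$$\varphi(\vec x)\to\exists y_1\dots\exists y_k\,\psi(\vec x,y_1,\dots,y_k). \tag{3}$$

A *witness* for $\vec x$ is a tuple $\vec y$ satisfying $\psi(\vec x,\vec y)$. Each factor supplies a witness, but the resulting pairs need not lie in $Z$. We have to choose them so that they do.

### 4.1 Telescopic Conditions

**Definition 10** (Telescopic condition). A condition is *telescopic* if it has the form $\varphi(\vec x)\to\exists y\,(xR^ky)$, where $x$ is one of $\vec x$.

The telescopic axioms of [8, Def. 29] may demand several disjoint paths, as well as atoms among $\vec x$. Such an axiom is a conjunction of Horn clauses and conditions of the above form.

**Lemma 11.** *A telescopic condition that holds in $\mathcal F'$ holds in $Z$.*

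*Proof.* If $\varphi(\vec x)$ holds in $Z$, then by (2) a path of length $k$ starts at $x'$. Lift it by (1). □

### 4.2 Interpolable Conditions

**Definition 12** (Interpolable condition). Condition (3) is *interpolable for* $\mathcal C$ if it has the following three properties.

- For each $j$, the formula $\psi$ has a conjunct $p_jRy_j$, where the *parent* $p_j$ is one of $\vec x,y_1,\dots,y_{j-1}$. (*connectedness*)

Further, whenever $\varphi(\vec x)$ holds in a frame from $\mathcal C$, the tuple $\vec y$ is a witness for $\vec x$, and $1\le j\le k$:

- if $y_jRt$, then some witness for $\vec x$ begins with $y_1,\dots,y_{j-1},t$; (*pushability*)
- if $p_jRz$, then some witness for $\vec x$ begins with $y_1,\dots,y_{j-1},t$, where $zRt$. (*conjoinability*)

*Remark* 13. This is [8, Def. 34], stated for frames rather than for rules. There, conjoinability must provide one $t$ for any finite number of successors $z_1,\dots,z_s$ of the parent. We need only $s=1$, so every condition interpolable in the sense of [8] is interpolable in ours.

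**Lemma 14** (Zigzag). *Let (3) be interpolable for $\mathcal C$ and hold in $\mathcal F',\mathcal F''\in\mathcal C$. Then it holds in $Z$.*

*Proof.* Let $\varphi(\vec x)$ hold in $Z$. By (2), there are witnesses $\vec a$ for $\vec x\,'$ in $\mathcal F'$ and $\vec b$ for $\vec x\,''$ in $\mathcal F''$. For $j=1,\dots,k$ in turn, we replace them by witnesses with $(a_j,b_j)\in Z$, leaving the earlier entries unchanged.

At stage $j$, the two values of the parent $p_j$ already form a pair $p\in Z$, and $p'Ra_j$. Make four moves.

1. By forth, choose $z$ with $p''Rz$ and $(a_j,z)\in Z$.
2. By conjoinability in $\mathcal F''$, change $b_j,\dots,b_k$ so that $zRb_j$.
3. By back, choose $t$ with $a_jRt$ and $(t,b_j)\in Z$.
4. By pushability in $\mathcal F'$, change $a_j,\dots,a_k$ so that the new $a_j$ is $t$.

After stage $k$, all the pairs $(a_j,b_j)$ lie in $Z$. By (2), they form a witness for $\vec x$. □

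### 4.3 Geach Conditions

The Geach conditions can be handled directly, without showing that they are interpolable.

**Definition 15** (Geach condition). For $h,i,j,k\ge1$, *$hijk$-convergence* is the condition

$$wR^hv\wedge wR^ju\to\exists y\,(vR^iy\wedge uR^ky).$$

*Shift transitivity* is the Horn clause $wRx\wedge xRy\wedge yRz\to xRz$.

**Lemma 16.** *Let $\mathcal F'$ and $\mathcal F''$ be $hijk$-convergent. Suppose that both are transitive, or that both are shift-transitive and $h,j\ge2$. Then $Z$ is $hijk$-convergent.*

*Proof.* By Lemma 8, $Z$ is transitive or shift-transitive along with its factors. Contracting the last two steps of a path therefore gives, in all three frames,

$$R^{h+1}\subseteq R^h,\qquad R^{j+1}\subseteq R^j, \tag{4}$$

$$xR^{m+1}y\ \text{ implies }\ xR^my\quad\text{if } m\ge1 \text{ and } x \text{ has a predecessor}. \tag{5}$$

Let $wR^hv$ and $wR^ju$ in $Z$. Convergence in $\mathcal F'$ gives $c$ with $v'R^ic$ and $u'R^kc$. Lifting both paths yields $s,t\in Z$ with

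$$vR^is,\qquad uR^kt,\qquad s'=t'=c.$$

By repeated use of (4), $wR^hs$ and $wR^jt$. So convergence in $\mathcal F''$ gives $d$ with $s''R^id$ and $t''R^kd$. By repeated use of (5), $s''Rd$ and $t''Rd$.

Lift the step $s''Rd$ to a step $sRy$ with $y''=d$. Then also $tRy$, because $t'=s'Ry'$ and $t''Ry''$. Hence $vR^{i+1}y$ and $uR^{k+1}y$. Both $v$ and $u$ have predecessors, so (5) gives $vR^iy$ and $uR^ky$. □

*Remark* 17. The name $\mathsf{K4.2}$ is used both for the logic of transitive $1111$-convergent frames and for the weaker logic obtained by adding $v\ne u$ to the premise of convergence. The same proof covers the second reading. Distinct $v,u\in Z$ differ in some coordinate, by symmetry the first, so $c$ exists. If $s=t$, this world is the required common successor. Otherwise $s''\ne t''$, so $d$ exists and the rest is unchanged.

### 4.4 The Interpolation Theorem

**Theorem 18.** *Let $\mathcal C$ be the class of frames defined by a finite or infinite set of conditions, each of which is*

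- *a Horn clause, possibly with equality; or*
- *telescopic; or*
- *interpolable for $\mathcal C$; or*
- *$hijk$-convergence with $h,i,j,k\ge1$, where either all frames of $\mathcal C$ are transitive, or all are shift-transitive and $h,j\ge2$.*

*Then $\mathsf L_{\mathcal C}$ has the LIP, and hence the CIP.*

*Proof.* The class is elementary. By Lemmas 8, 11, 14, and 16, a bisimulation product of two of its frames satisfies all the defining conditions. Apply Theorem 7. □

**Corollary 19** ([8, Cor. 42]). *The LIP and the CIP hold for the logic of any class of frames defined by conditions from the following list:*

1. *reflexivity, symmetry, transitivity, Euclideanness, and seriality, each possibly with further relational atoms in the premise (this includes their shift versions);*
2. *functionality, $wRu\wedge wRv\to u=v$, and $(1,n)$-transitivity, $wR^nx\to wRx$;*
3. *discreteness, in the form $wRu\to\bot$, or in the form $wRu\to w=u$ with or without reflexivity;*
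4. *$hijk$-convergence with $h,i,j,k\ge 1$, together with transitivity or, if $h,j\ge2$, with shift transitivity;*
5. *$wR^mx\to wR^nx$ for $m<n$, in particular density, together with transitivity and Euclideanness.*

*Proof.* The conditions in 1–3 are Horn or telescopic, and 4 is covered by Theorem 18. Consider 5. If $m\ge1$, then $x$ has a predecessor, so $xRx$ by Euclideanness, and the condition is redundant. If $m=0$, the condition says $wR^nw$, which over transitive frames is equivalent to reflexivity. □

This covers the fifteen logics of the modal cube, $\mathsf{K4.2}$, $\mathsf{S4.2}$, $\mathsf{Triv}$, $\mathsf{Verum}$, and all Geach logics over $\mathsf{K4}$ with $h,i,j,k\ge1$. It also covers those over $\mathsf{K5}$ with $h,j\ge2$, since Euclidean frames are shift-transitive: $wRxRyRz$ gives in turn $xRx$, $yRx$, and $xRz$.

*Remark* 20 (Finding an interpolant). If $A\to B\in\mathsf L_{\mathcal C}$, the proof shows that fact (a) in Lemma 6 fails for some $n$. For this $n$, the disjunction of the formulas $D_x$ over all $A$-points on frames from $\mathcal C$ is an interpolant.

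If the defining conditions form a recursively enumerable set, then so does $\mathsf L_{\mathcal C}$, by the completeness of first-order logic. An interpolant can then be computed by enumerating $\mathsf L_{\mathcal C}$ until both $A\to C$ and $C\to B$ appear for some common $C$. The method of [8] also reads an interpolant off a given derivation, rule by rule. Our proof does not supply that procedure.

## 5. Related Work

The frame conditions of Sect. 4 and the statement of Corollary 19 come from Kuznets [8]; see [9, 5] for later accounts. Apart from the labelled-sequent argument, we know of no earlier proof covering all these conditions. The zigzag in Lemma 14 is a semantic counterpart of the prefix $\Diamond\Box$ used in [8, Def. 38]. Lemmas 14 and 16 do the work of Lemmas 36, 39, and 40, Theorem 41, and the appendix of that paper. Lyon [11] treats multimodal logics with path axioms by a different proof-theoretic method.

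Bisimulation products, and their use to obtain the CIP for Horn classes, are due to Marx [12, 13]; see also ten Cate [2] and Kracht [6]. Dvorkin [4, Sect. 5.2] extended the method to the LIP for canonical logics preserved under such products. Thus the strategy of Theorem 7 and the observation in Lemma 8 are not new.

Our reduction differs from these in how it obtains the bisimulation. Dvorkin works in the canonical model and assumes canonicity. The account by Bezhanishvili, ten Cate, and Iemhoff [1, Sect. 3] applies compactness twice and then invokes the theorem that modally equivalent points have bisimilar ultrapowers. Lemma 6 needs neither canonicity nor ultrapowers. Its device of applying compactness to finite back-and-forth systems is classical. It goes back to Lindström [10], and Doets [3] uses back-and-forth characteristics for short proofs of interpolation theorems. Weaver and Welaish [14] gave an early back-and-forth proof of modal interpolation, and relations like $\le_n$ appear in Kurahashi [7].

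The main addition to the product method is Lemmas 14 and 16. Some hypothesis such as transitivity is necessary in Lemma 16, because the logic of convergence alone lacks the CIP (see [1, Sect. 3]). It also matters that the number of factors is finite. The reflexive transitive infinite binary tree is not convergent, yet it is a bisimulation product of infinitely many convergent preorders: its quotients that collapse all nodes of depth greater than $n$ to one point. Hence Lemma 16 is not an instance of ten Cate's syntactic criterion [2], whose sentences survive products with any number of factors.

## 6. Conclusion and Future Work

The LIP for Horn, telescopic, interpolable, and transitive Geach conditions follows from one fact: each of them passes from two frames to any bisimulation between them. The proof is modular, since a further first-order condition can be added to Theorem 18 as soon as this one property is checked for it.

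Two questions remain. One is to describe syntactically the conditions preserved by products of two transitive frames. The other is to bound the depth $n$ in Remark 20 in terms of $A$ and $B$ for particular classes, since compactness gives no such bound.
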